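\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\QZ{\Q/\Z}
\newcommand\cH{\mathcal{H}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\HH{\operatorname{H}}
\newcommand\HP{\HH^1(k,\operatorname{Pic}\overline{X})}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Sz}{Sz}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
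\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\begin{document}

\title[The Hasse norm principle for doubly transitive extensions]{The Hasse norm principle for doubly transitive and large primitive extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the obstruction to the Hasse norm principle and to weak approximation for every extension of number fields whose norm one torus is simple, in particular whenever the Galois group $G$ of the normal closure is $2$-transitive. Both principles hold if $G$ is $3$-transitive. They also hold if $G$ is primitive of degree $n$ and order at least $Cn^{(3+\log_2 n)/2}$, a bound which is optimal up to the absolute constant $C$.
\end{abstract}
\maketitle

\section{Introduction}

Let $K/k$ be an extension of number fields of degree $n\geq 2$. The elements of $k^*$ that are norms from $K$ at every place, taken modulo global norms, form the knot group
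\[
\mathfrak{K}(K/k)=(k^*\cap \operatorname{N}_{K/k}(\mathbb{A}_K^*))/\operatorname{N}_{K/k}(K^*).
\]
The \textit{Hasse norm principle} (HNP) is the assertion that this group vanishes. A companion question is whether the norm one torus $T=R^1_{K/k}\mathbb{G}_m$ has \textit{weak approximation}, that is, whether $T(k)$ is dense in $\prod_v T(k_v)$. By a theorem of Voskresenski\u{\i}, both properties hold exactly when $\HP=0$, where $X$ is a smooth projective model of $T$. This invariant depends only on the Galois group $G$ of the normal closure of $K/k$, viewed as a permutation group of degree $n$.

Hasse proved the HNP for cyclic extensions. Among non-Galois extensions, it is known to hold when
\begin{itemize}
\item $n$ is prime (\cite{Ba});
\item $G=S_n$ (\cite{VK});
\item $G=A_n$ and $n\geq 5$ (\cite{Mac});
\item $G$ is the Mathieu group $M_n$ (\cite{HKY1}).
\end{itemize}
In each of these cases $\HP=0$. Macedo and Newton \cite{MN} went on to treat arbitrary subfields of Galois extensions with group $A_n$ or $S_n$. Hoshi, Kanai and Yamasaki \cite{HKY1,HKY2,HKY3} found $\HP$ by computer for $n\leq 16$, and Oki \cite{Oki} settled the HNP when $n$ is the square of a prime.

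In the four cases listed, $T$ is \textit{simple}: it has no $k$-subtori other than $1$ and $T$. This happens whenever $n$ is prime or $G$ is $2$-transitive. In this paper we extend Macedo's theorem \cite{Mac} on $A_n$ to all simple norm one tori, and find every exception.

\begin{thm}\label{main}
Suppose that $T$ is simple. If $G$ appears in the following table, then $\HP$ is as shown. Otherwise, the HNP holds for $K/k$ and weak approximation holds for $T$.
\begin{center}
\upshape\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
 & $G$ & $n$ & $\HP$\\ \hline
(a) & $\PSL_2(q)\leq G\leq \mathrm{P\Sigma L}_2(q)$, $q$ odd & $q+1$ & $\Z/2$\\
(b) & $\PSU_3(q)\leq G\leq \mathrm{P\Gamma U}_3(q)$, $q\geq3$ & $q^3+1$ & $\Z/\gcd(q+1,q_0-1)$\\
(c) & socle ${}^2G_2(q)$, $q=3^{2m+1}\geq 27$ & $q^3+1$ & $\Z/2$\\
(d) & $\PSL_2(q)$, $\mathrm{P\Gamma L}_2(q)$, $q-1\geq 7$ prime & $q(q-1)/2$ & $\Z/2$\\
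(e) & $\Symp_{2m}(2)$, $m\geq3$ & $2^{m-1}(2^m\pm1)$ & $\Z/2$\\
(f) & $\mathrm{HS}$, $\mathrm{Co}_3$ & $176$, $276$ & $\Z/2$\\
(g) & $\F_2^6\rtimes G_2(2)'$ & $64$ & $\Z/4$\\
(h) & any other affine group $V\rtimes G_0$ & $|V|\neq4$ & $\Alt(V)^{G_0}$\\ \hline
\end{tabular}
\end{center}
In \textup{(b)}, $\F_{q_0}$ is the subfield of $\F_{q^2}$ fixed by the field automorphisms attached to the elements of $G$. In \textup{(h)}, $V=\F_p^d$, $G_0\leq\GL(V)$, and $\Alt(V)^{G_0}$ is the group of $G_0$-invariant alternating $\F_p$-bilinear forms on $V$.
\end{thm}

Whenever the last column is non-zero, at least one of the two principles fails. Moreover, each of them fails for some extension with that group, by Theorem 1.12 of \cite{MN}. Theorem \ref{arith} below recovers $\mathfrak{K}(K/k)$ and the defect of weak approximation separately from the decomposition groups.

Macedo's theorem, together with \cite{VK}, can also be read as saying that both principles hold once $n\geq5$ and $|G|\geq n!/2$. Our second result finds the true threshold for primitive groups.

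\begin{thm}\label{large}
Suppose that $G$ is primitive, i.e.\ that no field lies strictly between $k$ and $K$. The HNP holds for $K/k$ and weak approximation holds for $T$ in each of the following cases:
\begin{enumerate}
\item $|G|\geq n^{1+\lfloor\log_2n\rfloor}$;
\item $n$ exceeds an absolute constant, $|G|\geq n^{1+\frac12\log_2n}$, and $G$ is neither a group in row \textup{(e)} nor an affine group $\F_2^{2m}\rtimes\Symp_{2m}(2)$.
\end{enumerate}
\end{thm}

The groups excluded in (2) have $\HP\cong\Z/2$, and their orders lie between two positive constant multiples of $n^{(3+\log_2n)/2}$. Hence both principles hold for all primitive groups of order at least $Cn^{(3+\log_2n)/2}$, for some absolute constant $C$, and only the value of $C$ can be improved. We also reduce the calculation of $\HP$ for an arbitrary primitive group to the affine and almost simple cases (Proposition \ref{reduction}). We do not classify the affine and almost simple groups that fall outside both theorems.

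The two theorems use the classification of finite simple groups. The vanishing for $3$-transitive groups does not. It gives a short proof for all $A_n$ with $n\geq5$, including the case $n=6$ that was checked by computer in \cite{Mac}.

Our method describes $\HP$ by invariant cocycles on triples of embeddings of $K$. The resulting group is one of Adamson's relative cohomology groups \cite{Ad}, and the description is a cochain counterpart of the formulae of Drakokhrust and Platonov \cite{DP,Dr}. Such cocycles are familiar in combinatorics, as two-graphs (see Cameron \cite{Ca} for the cohomological viewpoint) and as triple products of equiangular lines. Doubly transitive two-graphs and systems of lines were classified by Taylor \cite{Ta2}, Iverson and Mixon \cite{IM}, and Dempwolff and Kantor \cite{DK}. The cocycles that we meet for $2$-transitive $G$ all occur in that literature and, once Theorem \ref{arith} is known, the list of exceptional $2$-transitive groups could be extracted from it. We compute directly instead, as we need the group structure and also groups that are not $2$-transitive. From those works we use only the existence of some examples.

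Section 2 sets up the cocycles, and Section 3 translates them into arithmetic. Theorem \ref{main} is proved in Sections 4 and 5, and Theorem \ref{large} in Section 6.

\subsection*{Notation}
Groups act on the left. We use the following symbols.

\medskip
\begin{tabular}{ll}
$G^\sim$ & the dual group $\operatorname{Hom}(G,\QZ)$;\\
$G'$ & the derived subgroup of $G$;\\
$G_x$, $G_{xy}$ & the stabiliser of a point $x$, and $G_x\cap G_y$;\\
$\Sha^i_\omega(G,M)$ & the classes in $\HH^i(G,M)$ that vanish on all cyclic subgroups;\\
$D_v$ & a decomposition group in $G$ at a place $v$ of $k$;\\
$A(T)$ & the defect of weak approximation $(\prod_vT(k_v))/\overline{T(k)}$.
\end{tabular}

\medskip
\noindent A triple is \textit{proper} if its entries are distinct. The group $\mathrm{P\Sigma L}_2(q)$ is generated by $\PSL_2(q)$ and the field automorphisms. We identify $\F_p$ with $\frac1p\Z/\Z$.

\section{Group cohomology of Chevalley modules}

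In this section $G$ is any finite group acting on a finite non-empty set $\Omega$, not necessarily faithfully or transitively. Our aim is to describe $\Sha^2_\omega(G,J_\Omega)$, where $J_\Omega=\Z[\Omega]/\Z\sum_{x\in\Omega}x$ is the Chevalley module.

Let $C^i$ be the module of functions $\Omega^{i+1}\to\QZ$, let $\delta\colon C^i\to C^{i+1}$ be the usual alternating sum, and let $Z^i\subseteq C^i$ be its kernel. Thus $\delta b(x,y,z)=b(y,z)-b(x,z)+b(x,y)$, and $c\in C^2$ is a cocycle if and only if
\begin{equation}\label{cocycle}
c(x,y,z)=c(w,y,z)-c(w,x,z)+c(w,x,y)\quad\text{for all }w,x,y,z\in\Omega.
\end{equation}

\begin{defn}
Put $\cH(G)=\cH(G,\Omega)=(Z^2)^G/\delta((C^1)^G)$. Let $\Lambda(G)$ be the group of functions $\bigcup_xG_x\to\QZ$ that are invariant under conjugation by $G$ and restrict to a homomorphism on each $G_x$.
\end{defn}

\begin{prop}\label{dictionary}
There is an isomorphism $\cH(G)\cong\Sha^2_\omega(G,J_\Omega)$, and there is an exact sequence
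\begin{equation}\label{exact}
G^\sim\to\Lambda(G)\to\cH(G)\to\HH^2(G,\QZ).
\end{equation}
Both are compatible with restriction to subgroups.
\end{prop}

\begin{proof}
The complex $0\to\QZ\to C^0\to C^1\to\cdots$ is exact, since fixing the first argument gives a contracting homotopy. Hence $Z^1\cong J_\Omega\otimes\QZ$, and so $\HH^1(G,Z^1)\cong\HH^2(G,J_\Omega)$. The sequence $0\to Z^1\to C^1\to Z^2\to0$ gives
\begin{equation}\label{kernel}
\cH(G)=\ker\big(\HH^1(G,Z^1)\to\HH^1(G,C^1)\big).
\end{equation}
By Shapiro's lemma, a class in $\HH^1(G,C^i)$ amounts to a conjugation-equivariant family of characters of the stabilisers of the points of $\Omega^{i+1}$. In these terms $\delta$ sends a family $(\lambda_x)$ to the family $(\lambda_y-\lambda_x)|_{G_{xy}}$, so its kernel on $\HH^1(G,C^0)$ is $\Lambda(G)$. Now \eqref{exact} follows from \eqref{kernel} and the cohomology sequence of $0\to\QZ\to C^0\to Z^1\to0$.

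It remains to identify \eqref{kernel} with $\Sha^1_\omega(G,Z^1)$. Characters are detected on cyclic subgroups, so $\Sha^1_\omega(G,C^1)=0$ and $\Sha^1_\omega(G,Z^1)\subseteq\cH(G)$. For the converse we must show that $\cH(G)=0$ when $G$ is cyclic. By \eqref{kernel} we may restrict to Sylow subgroups and assume that $G$ is a cyclic $p$-group. The $G_x$ then form a chain, so an element of $\Lambda(G)$ is a character of the largest one, and extends to $G$. Since $\HH^2(G,\QZ)=0$, we conclude by \eqref{exact}.
\end{proof}

\begin{lemma}\label{basic}
\begin{enumerate}
\item $\cH(G)$ depends only on the orbits of $G$ on $\Omega^3$.
\item $\cH(G)$ is killed by the length of any orbit $O\subseteq\Omega$.
\item The $p$-part of $\cH(G)$ injects into $\cH(P)$, for $P$ a Sylow $p$-subgroup. It vanishes if $P$ is cyclic.
\item If $G$ acts regularly and $o\in\Omega$, then sending $c$ to $f(s,t)=c(o,so,sto)$ gives $\cH(G)\cong\HH^2(G,\QZ)$.
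\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. For (2), sum \eqref{cocycle} over $w\in O$. Part (3) follows from Proposition \ref{dictionary}. In (4), $(C^\bullet)^G$ is the homogeneous standard complex of $G$.
\end{proof}

For $2$-transitive groups, almost all coboundaries can be removed by a normalisation. Let $\cZ(G)$ be the group of invariant cocycles that vanish on all improper triples. It contains the cocycle $\varepsilon$ equal to $\frac12$ on every proper triple.

\begin{lemma}\label{normal}
Let $G$ be $2$-transitive of degree $n\geq3$.
\begin{enumerate}
\item Every $c\in\cZ(G)$ is alternating, and $\cH(G)=\cZ(G)/\langle\varepsilon\rangle$.
\item Restriction from $\cH(G)$ to a $2$-transitive subgroup is injective.
\item For $c\in\cZ(G)$ and $x\neq y$, put $a(c)=\#\{z: c(x,y,z)\neq0\}$. If $c\neq0$, then $a(c)\geq n/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{cocycle}, any cocycle satisfies $c(x,x,y)=c(x,x,x)$ and $c(x,y,y)=c(y,y,y)$. So an invariant cocycle takes one value $t_0$ on all these triples, and one value $t_1$ on the triples $(x,y,x)$ with $x\neq y$. An invariant $b\in C^1$ takes one value $s_0$ on the diagonal and one value $s_1$ off it. Then $\delta b$ has $t_0=s_0$ and $t_1=2s_1-s_0$, and it equals $s_1$ on proper triples. Therefore every class meets $\cZ(G)$, and the only such $\delta b$ in $\cZ(G)$ are $0$ and $\varepsilon$. For $c\in\cZ(G)$, taking $w=y$ and $w=z$ in \eqref{cocycle} gives $c(x,y,z)=-c(y,x,z)=c(z,x,y)$. This proves (1), and (2) follows.

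If $c(x,y,z)\neq0$, then for each of the $n$ points $w$ some term on the right of \eqref{cocycle} is non-zero. This proves (3).
\end{proof}

\begin{cor}\label{three}
We have $\cH(G)=0$ if $G$ is $3$-transitive. The same holds if $\Omega$ is a projective or affine space of dimension at least $2$ and all non-collinear triples lie in one $G$-orbit.
\end{cor}

\begin{proof}
An alternating function that is constant on proper triples is $0$ or $\varepsilon$, which settles the first case. In the second, $G$ is $2$-transitive and any $c\in\cZ(G)$ takes a single value $\alpha$ on non-collinear triples. Given a proper collinear triple $(x,y,z)$, choose $w$ off its line. Then \eqref{cocycle} gives $c(x,y,z)=\alpha-\alpha+\alpha=\alpha$.
\end{proof}

\section{Arithmetic consequences}

We return to the extension $K/k$, with normal closure $F$. Let $G=\Gal(F/k)$ act on $\Omega=\operatorname{Hom}_k(K,F)$, so that $J_\Omega$ is the character module of $T$. The following results are standard.

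\begin{thm}[Voskresenski\u{\i}, Colliot-Th\'el\`ene \& Sansuc, Tate]\label{classical}
We have $\HP\cong\Sha^2_\omega(G,J_\Omega)$. The restriction map $\Sha^2_\omega(G,J_\Omega)\to\prod_v\HH^2(D_v,J_\Omega)$ has kernel $\mathfrak{K}(K/k)^\sim$ and image isomorphic to $A(T)^\sim$.
\end{thm}

\begin{proof}
See Theorem 6 of \cite{Vo} and Proposition 9.5 of \cite{CTS}. The statements are collected in Section 2 of \cite{MN}.
\end{proof}

Together with Proposition \ref{dictionary}, this gives the next result. For $K/k$ Galois it reduces to Tate's formula for the knot group, by Lemma \ref{basic}(4).

\begin{thm}\label{arith}
For every extension $K/k$ we have $\HP\cong\cH(G)$. Under this isomorphism, $\mathfrak{K}(K/k)^\sim$ consists of the classes of those cocycles which, for every place $v$, equal $\delta b_v$ for some $D_v$-invariant $b_v\colon\Omega^2\to\QZ$. The quotient of $\cH(G)$ by this subgroup is $A(T)^\sim$.
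\end{thm}

Only ramified places matter, as $\cH$ vanishes on cyclic groups. Corollary \ref{three} now yields the first generalisation of the theorem on $A_n$.

\begin{cor}
If $G$ is $3$-transitive, then the HNP holds for $K/k$ and weak approximation holds for $T$.
\end{cor}

The torus $T$ is simple exactly when $J_\Omega\otimes\Q$ is irreducible. Permutation groups with this property are called QI-groups, and they are known.

\begin{thm}[Dixon; Bamberg, Giudici, Liebeck, Praeger \& Saxl]\label{QI}
A QI-group is primitive, and it is affine or almost simple. An almost simple QI-group is $2$-transitive or appears in row \textup{(d)} of Theorem \ref{main}.
\end{thm}

\begin{proof}
See \cite{Di} for the first assertion and \cite{BGLPS} for the second.
\end{proof}

To prove Theorem \ref{main}, it therefore remains to compute $\cH(G)$ in these two cases.

\section{The almost simple case}

Let $G$ be an almost simple QI-group with socle $S$. By Theorem \ref{QI} and the classification of $2$-transitive groups (see Section 2 of \cite{Ka}), one of the following holds:
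\begin{itemize}
\item $G$ is $3$-transitive, with $S$ alternating or a Mathieu group;
\item $\Omega$ is a projective space, and $S=\PSL_d(q)$ with $d\geq3$ or $G=A_7<\GL_4(2)$;
\item $G=\PSL_2(11)$ and $n=11$;
\item $S$ is $\PSL_2(q)$, $\PSU_3(q)$, $\Sz(q)$ or ${}^2G_2(q)$, acting on the cosets of a Borel subgroup;
\item $G$ is in row (d), (e) or (f).
\end{itemize}
The $2$-transitive group $\mathrm{P\Gamma L}_2(8)$ of degree $28$ belongs to row (d). In the fourth family we also allow $S=\PSL_2(3)$, so as to cover the two QI-groups $A_4$ and $S_4$ of degree $4$.

\begin{lemma}\label{rankone}
In the fourth family, $\cH(S)$ is cyclic. Its order is $q+1$ if $S=\PSU_3(q)$, and $\gcd(2,q-1)$ otherwise.
\end{lemma}

\begin{proof}
Let $p$ be the characteristic, and let $\hat S$ be $\SL_2(q)$, $\SU_3(q)$, $\Sz(q)$ or ${}^2G_2(q)$ respectively, so that $\cH(S)=\cH(\hat S)$. The abelianisation and the Schur multiplier of $\hat S$ are $p$-groups (see Section 6.1 of \cite{GLS}), while $n\equiv1\pmod p$. By \eqref{exact} and Lemma \ref{basic}(2), $\cH(S)$ is the prime-to-$p$ part of $\Lambda(\hat S)$.

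Let $w\in\hat S$ interchange two points $x\neq y$. Then $\hat S_x=U\rtimes C$, where $U$ is a $p$-group and $C=\hat S_{xy}$ is cyclic of order prime to $p$. By $2$-transitivity, a character of $\hat S_x$ extends to an element of $\Lambda(\hat S)$ if and only if its restriction to $C$ is $w$-invariant, and the extension is unique. Hence $\cH(S)\cong(C^\sim)^w$. In the unitary case $C\cong\F_{q^2}^*$ and $w$ acts by $t\mapsto t^{-q}$. In the other cases $C\cong\F_q^*$ and $w$ acts by inversion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for almost simple groups and for $n=4$]
We go through the list above.

\smallskip
\textbf{Groups with no obstruction.} Corollary \ref{three} covers the $3$-transitive groups and $S=\PSL_d(q)$ with $d\geq3$. It also covers $A_7<\GL_4(2)$. Indeed, $\GL_4(2)$ is generated by its $105$ transvections, and the $105$ involutions of $A_7$ are all conjugate, so $A_7$ contains no transvection. It therefore acts freely, hence transitively, on the $15\cdot14\cdot12=|A_7|$ non-collinear triples. For $n=11$, use Lemma \ref{basic}(2) and (3). For the groups of the fourth family with $S=\Sz(q)$, or $S=\PSL_2(q)$ and $q$ even, use Lemmas \ref{rankone} and \ref{normal}(2).

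\smallskip
\textbf{Row (a).} For $q$ odd, $S=\PSL_2(q)$ has two orbits on proper triples, and the subgroup of $\mathrm{P\Gamma L}_2(q)$ preserving each of them is $\mathrm{P\Sigma L}_2(q)$. If $G$ lies in this subgroup, then $\cH(G)=\cH(S)\cong\Z/2$ by Lemma \ref{basic}(1). If not, $G$ is $3$-transitive.

\smallskip
\textbf{Row (b).} Here $\Omega$ is the set of isotropic points of the form $h(u,v)=u_1v_3^q+u_2v_2^q+u_3v_1^q$ on $\F_{q^2}^3$. No two distinct points of $\Omega$ are orthogonal. Choose a vector $\hat x$ spanning each point $x$. For $\chi\in(\F_{q^2}^*/\F_q^*)^\sim$, put $b(x,y)=\chi(h(\hat x,\hat y))$ if $x\neq y$, and $b(x,x)=0$. Since $\chi$ kills norms, $b$ is antisymmetric. So $c_\chi=\delta b$ vanishes on improper triples, and on proper ones
\[
c_\chi(x,y,z)=\chi\big(h(\hat x,\hat y)\,h(\hat y,\hat z)\,h(\hat z,\hat x)\big).
\]
This is independent of the chosen vectors, so $c_\chi\in\cZ(S)$. Given $t\in\F_{q^2}^*$, choose $s$ with $s^{q+1}=-t-t^q$. The vectors $(1,0,0)$, $(0,0,1)$, $(t,s,1)$ give the value $\chi(t^q)$, so $c_\chi\in\langle\varepsilon\rangle$ only for $\chi=0$. Lemma \ref{rankone} then shows that $\cZ(S)=\{c_\chi\}\oplus\langle\varepsilon\rangle$.

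If $g\in G$ has field automorphism $\sigma$, then $c_\chi\circ g=c_{\chi\circ\sigma}$. Hence $\cH(G)\cong\{\chi:q_0\chi=\chi\}$, which is cyclic of order $\gcd(q+1,q_0-1)$.

\smallskip
\textbf{Rows (c) and (d).} First, $\cH(G)$ is a $2$-group. In (c) this follows from Lemmas \ref{rankone} and \ref{normal}(2). In (d) we have $q=2^f$ with $f$ an odd prime. The only odd prime dividing $n$ is $q-1$, and its Sylow subgroups are cyclic, so Lemma \ref{basic} applies.

In both rows $S$ has trivial Schur multiplier and odd index in $G$, so $G^\sim$ and $\HH^2(G,\QZ)$ have odd order. Thus $\cH(G)$ is the $2$-part of $\Lambda(G)$. Now $|S_x|$ is $q^3(q-1)$ in (c) and $2(q+1)$ in (d), so $|G_x|$ is twice an odd number. Therefore $G_x$ has exactly one non-trivial character of $2$-power order, which equals $\frac12$ precisely on the elements of even order. These characters visibly define an element of $\Lambda(G)$, and so $\cH(G)\cong\Z/2$.

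\smallskip
\textbf{Rows (e) and (f).} Each of these groups preserves a non-trivial two-graph (see Section 6 of \cite{Ta1}). In our language, $\cZ(G)$ contains an element $c_0\neq\varepsilon$ of order $2$. It suffices to show that $|\cZ(G)|\leq4$.

For $\Symp_{2m}(2)$, $\Omega$ consists of the quadratic forms of one type that polarise to the symplectic form $B$. The points other than $Q$ are the forms $Q+B(\cdot,v)$ with $v\neq0$ and $Q(v)=0$. By Witt's theorem, the $\mathrm{O}(Q)$-orbit of a pair of distinct such vectors $v,w$ is determined by $B(v,w)$. So $G$ has two orbits on proper triples. The same holds for $\mathrm{Co}_3$, whose point stabiliser acts with rank $3$ on the McLaughlin graph. In both cases $c_0$ separates the two orbits, so each is stable under permuting the coordinates. As elements of $\cZ(G)$ are alternating, $\cZ(G)\subseteq(\Z/2)^2$.

For $\mathrm{HS}$, the point stabiliser acts on the other $175$ points as on the edges of the Hoffman--Singleton graph, with subdegrees $1,12,72,90$ (see Chapter 10 of \cite{BvM} for both sporadic actions). The three orbits on proper triples have different sizes, so each is stable under permuting the coordinates, and $\cZ(G)\subseteq(\Z/2)^3$. The inclusion is strict, since Lemma \ref{normal}(3) rules out $a(c)=12$.
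\end{proof}

In several rows, the local condition of Theorem \ref{arith} takes a very simple form.

\begin{prop}
In rows \textup{(c)} and \textup{(d)}, and in row \textup{(a)} with $q\equiv3\pmod4$, the HNP holds if and only if some $D_v$ contains $(\Z/2)^2$. In row \textup{(a)} with $q\equiv1\pmod4$ and $[G:S]$ odd, it holds if and only if some $D_v$ has odd index in $G$. In all these cases, weak approximation holds if and only if the HNP fails.
\end{prop}

\begin{proof}
In every case $[G:S]$ is odd, so a Sylow $2$-subgroup $P$ of $D_v$ lies in $S$. By Theorem \ref{arith} and Lemma \ref{basic}(3), we must decide when the generator of $\cH(G)\cong\Z/2$ survives in $\cH(P)$. It dies if $P$ is cyclic, so assume that $P$ is not.

In (c) and (d), $P$ is elementary abelian. All involutions of $S$ are conjugate, so all have fixed points. The generator comes from the function equal to $\frac12$ on $P\smallsetminus\{1\}$. This is not a character, so the generator survives by \eqref{exact}.

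In (a), $P$ is dihedral and its preimage $\hat P\leq\SL_2(q)$ is generalised quaternion. The generator comes from the function $\lambda$ that sends a matrix with eigenvalues in $\F_q$ to the quadratic character of an eigenvalue. It dies if and only if $\lambda$ extends to a character of $\hat P$. For $q\equiv3\pmod4$ this is impossible, as $\lambda(-1)\neq0$ and $-1\in\hat P'$.

Let $q\equiv1\pmod4$, and let $2^e$ be the $2$-part of $q-1$. Every element of $\hat P$ has its eigenvalues in $\F_q$, and $\lambda$ is non-zero exactly on those of order $2^e$. If $\hat P$ is not a Sylow subgroup of $\SL_2(q)$, it has no such elements and the generator dies. If it is, then it contains $g,h$ such that $g$ has order $2^e$ while $h$ and $gh$ have order $4$. So $\lambda(gh)=\lambda(h)\neq\lambda(g)+\lambda(h)$, and the generator survives.
\end{proof}

\section{The affine case}

Let $G=V\rtimes G_0$ be a QI-group acting on $\Omega=V=\F_p^d$. The case $n=2$ is trivial and $n=4$ was treated above, so we assume $n\neq2,4$.

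The non-trivial irreducible summands of the $V$-module $\Q[V]$ correspond to the hyperplanes of $V$, so $G_0$ is transitive on hyperplanes. A linear map fixes as many lines as hyperplanes, so $G_0$ is transitive on lines. Thus $G_1=G_0\F_p^*$ is transitive on $V\smallsetminus\{0\}$. Note that $G_1'\leq G_0$, and that $G_1=G_0$ if $p=2$. By Hering's theorem (see Section 2 of \cite{Ka}), one of the following holds:
\begin{itemize}
\item $G_1\leq\mathrm{\Gamma L}_1(p^d)$;
\item $G_1$ has a normal subgroup $\SL_a(q)$ or $\Symp_a(q)$, with $q^a=p^d$ and $a\geq2$;
\item $p=2$ and $G_1$ has a normal subgroup $G_2(q)'$, with $q^6=2^d$;
\item $p^d=16$ and $G_1$ is $A_6=\Symp_4(2)'$ or $A_7$;
\item $p$ is odd and $G_1$ has a normal subgroup that is $\SL_2(3)$, $\SL_2(5)$, $\SL_2(13)$ or extraspecial of order $32$.
\end{itemize}

For an invariant cocycle $c$ put $\gamma(v,w)=c(0,v,w)$, so that $c(x,y,z)=\gamma(y-x,z-x)$. The cocycle condition becomes
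\begin{equation}\label{affine}
\gamma(v-x,w-x)=\gamma(v,w)-\gamma(x,w)+\gamma(x,v).
\end{equation}
Every alternating bilinear form satisfies \eqref{affine}, so we obtain a homomorphism
\[
\iota\colon\Alt(V)^{G_0}\to\cH(G).
\]
In the other direction, restriction to $V$ and the commutator isomorphism $\HH^2(V,\QZ)\cong\Alt(V)$ give
\[
\rho\colon\cH(G)\to\Alt(V)^{G_0},\qquad\rho(c)(v,w)=\gamma(v,v+w)-\gamma(w,v+w).
\]

\begin{lemma}\label{iota}
The map $\iota$ is injective. It is bijective if $G_0$ is soluble, or if $p$ is odd and $-1\in G_0$.
\end{lemma}

\begin{proof}
We have $\rho\iota=2$, which gives injectivity for $p$ odd. If $p=2$, then $G$ is $2$-transitive and the cocycle of a form lies in $\cZ(G)$. It is not $\varepsilon$, because $d\geq3$ and so each $v\neq0$ is orthogonal to some $w\neq0,v$. Injectivity follows from Lemma \ref{normal}(1).

Under either extra hypothesis, $G_0$ is trivial or has a non-trivial normal subgroup of order prime to $p$, since $V$ is faithful and irreducible. Such a subgroup fixes no non-zero element of $V^\sim$, so $\HH^1(G_0,V^\sim)=0$ by inflation-restriction. Suppose that $\rho(c)=0$. Then $c=\delta b$ with $b(x,y)=u(y-x)$ for some function $u\colon V\to\QZ$. As $c$ is invariant, $g\mapsto gu-u$ is a $1$-cocycle of $G_0$ with values in $V^\sim$. After changing $u$ by a character we may take $u$ to be $G_0$-invariant, and then $b$ is $G$-invariant. So $\rho$ is injective too, and $\iota$ is bijective by counting.
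\end{proof}

In characteristic $2$ we solve \eqref{affine} directly.

\begin{lemma}\label{even}
Let $q\geq4$ be even and let $B$ be a symplectic form for an $\F_q$-vector space structure on $V$. Suppose that, for each $t\in\F_q^*$, the pairs $(v,w)$ with $B(v,w)=t$ lie in one $G_0$-orbit. Then $\iota$ is bijective.
\end{lemma}

\begin{proof}
Let $c\in\cZ(G)$. There is a function $\phi$ on $\F_q^*$ with $\gamma(v,w)=\phi(B(v,w))$ whenever $B(v,w)\neq0$. As $B$ is symmetric and $\gamma$ is antisymmetric, $2\phi=0$. Since $q-1$ is odd, after adding $\varepsilon$ to $c$ if necessary we may assume that $\sum_{t\neq0}\phi(t)=0$.

Let $v,w$ be distinct non-zero vectors with $B(v,w)=0$. Three $\F_q$-hyperplanes do not cover $V$, so there is $x$ such that $s=B(x,v)$, $t=B(x,w)$ and $s+t$ are all non-zero. For any such $x$, \eqref{affine} gives
\[
\gamma(v,w)=\phi(s+t)+\phi(s)+\phi(t).
\]
Replace $x$ by $\mu x$ and sum over $\mu\in\F_q^*$. We get $(q-1)\gamma(v,w)=0$, and as also $2\gamma(v,w)=0$, both sides of the display vanish. Every pair of distinct $s,t\in\F_q^*$ occurs here, with $w=(t/s)v$. So $\phi$, extended by $\phi(0)=0$, is additive, and $\gamma=\phi\circ B$ lies in $\Alt(V)^{G_0}$.
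\end{proof}

\begin{rem}\label{hexagon}
The group $\SL_2(q)$ is transitive on the pairs with $B(v,w)=t$, for each $t\neq0$. So is $G_2(q)\leq\Symp_6(q)$, for every even $q$. Indeed, it is transitive on non-zero vectors, and the points of $\mathbb{P}^5(\F_q)$ are the points of its generalised hexagon, two of them being opposite exactly when they are not orthogonal (see Section 2.4 of \cite{VM}). The unipotent radical of the stabiliser of $\F_qv$ fixes $v$ and is transitive on the opposite points, each of which contains just one $w$ with $B(v,w)=t$.
\end{rem}

The field with two elements produces the one exception.

\begin{lemma}\label{hoggar}
Let $V=\F_2^6$. If $G_0=G_2(2)$, then $\iota$ is bijective. If $G_0=G_2(2)'$, then $\cH(G)\cong\Z/4$.
\end{lemma}

\begin{proof}
For $c\in\cZ(G)$, translation by $v$ gives $\gamma(v,v+w)=c(v,0,w)=-\gamma(v,w)$. Hence $2\gamma=-\rho(c)$ is bilinear, and $4\gamma=0$. Let $\Pi$ be the set of pairs with $B(v,w)\neq0$. For $v\neq0$ the vectors not orthogonal to $v$ span $V$, so a bilinear form vanishing on $\Pi$ is zero.

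Let $\cZ_0\leq\cZ(G)$ consist of the cocycles for which $\gamma$ vanishes on $\Pi$. By the last paragraph, $2\cZ_0=0$. For $c\in\cZ_0$ and $v\neq0$, the function $\gamma(v,\cdot)$ is supported on the $30$ vectors of $v^\perp\smallsetminus\{0,v\}$. Two distinct non-zero $c_1,c_2\in\cZ_0$ would therefore satisfy $a(c_1)+a(c_2)+a(c_1+c_2)\leq60$, whereas this sum is at least $64$ by Lemma \ref{normal}(3). So $|\cZ_0|\leq2$, and
\[
|\cH(G)|=\tfrac12|\cZ(G)|\leq[\cZ(G):\cZ_0].
\]

If $G_0=G_2(2)$, then $\Pi$ is one orbit by Remark \ref{hexagon}. So $\gamma$ is constant on $\Pi$, with value $0$ or $\frac12$ by antisymmetry. Hence $|\cH(G)|\leq2$, and $\iota(B)$ generates $\cH(G)$.

Let $G_0=G_2(2)'$. Then $G$ is the symmetry group of Hoggar's $64$ equiangular lines in $\mathbb{C}^8$, and these lines admit no spanning vectors with real Gram matrix (see \cite{Zhu} and Theorem 1.3 of \cite{IM}). Choose unit vectors $e_x$ spanning them and put
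\[
c_0(x,y,z)=\tfrac1{2\pi}\arg\big(\langle e_x,e_y\rangle\langle e_y,e_z\rangle\langle e_z,e_x\rangle\big)\in\mathbb{R}/\Z.
\]
This is an invariant cocycle vanishing on improper triples. The argument of the first paragraph gives $4c_0=0$, so $c_0\in\cZ(G)$. Moreover $2c_0\neq0$, since otherwise scaling the $e_x$ to have $\langle e_0,e_x\rangle>0$ would make the Gram matrix real. Writing $\gamma_0=c_0(0,\cdot,\cdot)$, we get $2[c_0]=\iota(2\gamma_0)\neq0$. So $[c_0]$ has order $4$.

Finally, choose $(v,w)\in\Pi$ with $2\gamma_0(v,w)\neq0$. Then $(v,w)$ and $(w,v)$ lie in different $G_0$-orbits, and these two orbits exhaust $\Pi$ because $[G_2(2):G_0]=2$. So any $c\in\cZ(G)$ is determined modulo $\cZ_0$ by $\gamma(v,w)\in\frac14\Z/\Z$, and $|\cH(G)|\leq4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for affine groups]
We show that $\iota$ is bijective outside row (g). If $G_1\leq\mathrm{\Gamma L}_1(p^d)$, use Lemma \ref{iota}. If $G_1\geq\SL_a(q)$ with $a\geq3$, then $G_0\geq\SL_a(q)$, so all non-collinear triples of $\F_q^a$ lie in one $G$-orbit. If $G_1=A_7$, then $G$ is $3$-transitive. In these two cases $\cH(G)=0$ by Corollary \ref{three}, so the injection $\iota$ is bijective.

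In the remaining cases with $p$ odd, the normal subgroup in Hering's list has a unique central involution, which lies in its derived subgroup. By irreducibility this involution is $-1$. So $-1\in G_1'\leq G_0$, and Lemma \ref{iota} applies.

Let $p=2$. The groups $\Symp_a(q)$ and $\Symp_4(2)'$ contain $\SL_2(2^{d/2})$, where $2^{d/2}\geq4$. Lemma \ref{even} and Remark \ref{hexagon} deal with these cases, and with $G_2(q)$ for $q\geq4$. The normaliser of $G_2(2)'$ in $\GL_6(2)$ is $G_2(2)$, so Lemma \ref{hoggar} finishes the proof.
\end{proof}

\begin{rem}
For $n=16$, row (h) gives $(\Z/2)^2$ when $G_0=\SL_2(4)$, and $\Z/2$ when $G_0$ is $\mathrm{\Sigma L}_2(4)\cong S_5$, $A_6$ or $S_6$. This agrees with the machine computations in Table 1-2 of \cite{HKY3}.
\end{rem}

\section{The primitive case}

In this section we reduce the study of primitive groups to the affine and almost simple ones, and then prove Theorem \ref{large}.

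\begin{lemma}\label{perfect}
Let $N$ be a perfect transitive normal subgroup of $G$.
\begin{enumerate}
\item The restriction $\cH(G)\to\cH(N)$ is injective.
\item If $N=\prod_iN_i$ acts factorwise on $\Omega=\prod_i\Delta_i$, then restriction to the coordinate axes through a point gives $\cH(N,\Omega)\cong\prod_i\cH(N_i,\Delta_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\delta u\in Z^1$ is $N$-invariant, then $g\mapsto gu-u$ is a homomorphism from $N$ to the constants. So $u$ is invariant, hence constant, and $(Z^1)^N=0$. Now let $c=\delta b$, with $c$ invariant under $G$ and $b$ invariant under $N$. For $g\in G$ we have $gb-b\in(Z^1)^N=0$, which proves (1).

The orbit sets $\Omega^{j+1}/N$ form a connected simplicial set $Y$ with $\HH^2(Y,\QZ)=\cH(N,\Omega)$. It is the product of the analogous simplicial sets $Y_i$. The previous paragraph, applied to $N_i$, gives $\HH^1(Y_i,\QZ)=0$, so $\HH_1(Y_i,\Z)=0$. By the K\"unneth formula $\HH_2(Y,\Z)=\bigoplus_i\HH_2(Y_i,\Z)$, and (2) is the dual statement.
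\end{proof}

Let $G$ be primitive with non-abelian socle $N=N_1\times\dots\times N_r$, the $N_i$ being simple, and fix $o\in\Omega$. By the O'Nan--Scott theorem \cite{LPS}, there are two possibilities.
\begin{enumerate}
\item[(I)] $\Omega=\Delta^r$ and $G\leq L\wr S_r$, where $L$ is almost simple and primitive on $\Delta$, with socle $N_1$. The group $G$ permutes the coordinates transitively, and the stabiliser of the first coordinate induces $L$ on it.
\item[(II)] A product $R$ of some of the $N_i$ acts regularly, and the normaliser of each $N_i$ in $G_o$ induces all inner automorphisms of $N_i$. This covers the diagonal and twisted wreath types, and the product actions built from diagonal ones.
\end{enumerate}

\begin{prop}\label{reduction}
In case \textup{(I)} we have $\cH(G,\Omega)\cong\cH(L,\Delta)$. In case \textup{(II)} we have $\cH(G,\Omega)=0$.
\end{prop}

\begin{proof}
(I) The setwise stabiliser of the first axis through $o$ induces $L$ on it, since $N_2\times\dots\times N_r$ is transitive on the parallel axes. Restriction thus defines a map $\cH(G,\Omega)\to\cH(L,\Delta)$. It is injective by Lemma \ref{perfect}, because $G$ is transitive on the set of all axes. For an $L$-invariant cocycle $c$, the $G$-invariant cocycle $\sum_ic\circ\mathrm{pr}_i$ restricts to $c$ plus a constant. Constants are coboundaries of constants, so the map is surjective.

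(II) Lemma \ref{perfect}, applied to $N\trianglelefteq G$ and $R\trianglelefteq N$, embeds $\cH(G)$ in $\prod_{N_i\leq R}\HH^2(N_i,\QZ)$. The $i$-th component of $[c]$ is represented by $f(s,t)=c(o,so,sto)$. This is invariant under the normaliser of $N_i$ in $G_o$, hence under simultaneous conjugation by $N_i$.

Let $E$ be the central extension defined by $f$ on the set $\QZ\times N_i$. For $t\in N_i$, the map $(a,s)\mapsto(a,tst^{-1})$ is then an automorphism of $E$. It differs from conjugation by $(0,t)$ by a character of $N_i$, so the two coincide. Hence commuting elements of $N_i$ have commuting lifts, which means that $[f]$ lies in the Bogomolov multiplier of $N_i$. This multiplier vanishes for all finite simple groups, by a theorem of Kunyavski\u{\i} \cite{Ku}.
\end{proof}

The next lemma can also be deduced from \cite{MN}. The proof we give uses the commutator calculation of \cite{Mac}.

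\begin{lemma}\label{subsets}
If $m\geq8$ and $L=A_m$ or $S_m$ acts on $j$-element subsets, with $1\leq j<m/2$, then $\cH(L)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{perfect}(1) we may take $L=A_m$. A point stabiliser $H$ is generated by $3$-cycles and double transpositions. Each of these is conjugate in $L$ to an element of the perfect group $A_{m-j}\leq H$, so $\Lambda(L)=0$. As $\cH(H)=0$ by Lemma \ref{basic}(2), the sequence \eqref{exact} embeds $\cH(L)$ in the kernel of $\HH^2(L,\QZ)\to\HH^2(H,\QZ)$. The first of these groups has order $2$. Its generator survives on $H$, because two distinct double transpositions on the same four letters have non-commuting lifts in the double cover of $A_m$ (see Section 2 of \cite{Mac}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}(1)]
An affine group has order less than $n^{1+\lfloor\log_2n\rfloor}$. So, by Theorem 1.1 of \cite{Mar}, either $G$ is a $4$-transitive Mathieu group, or $G$ is as in (I) with $L=A_m$ or $S_m$ acting on $j$-element subsets, where $m\geq5$ and $j<m/2$. If $j\geq2$ and $m\leq7$, then $n\geq10^r$ and $m!\leq\binom mj^3$, so
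\[
|G|\leq n^3\,r!\leq n^{r+2}<n^{1+\lfloor\log_2n\rfloor}.
\]
In all other cases $\cH(G)=0$, by Corollary \ref{three}, Lemma \ref{subsets} and Proposition \ref{reduction}.
\end{proof}

From now on logarithms are to base $2$, and $\ell=\log n$. The orders and minimal degrees of classical groups used below are in Chapters 2 and 5 of \cite{KL}.

\begin{lemma}\label{size}
Let $G$ be almost simple and primitive, with $\cH(G)\neq0$. Then $\log|G|\leq\frac12\ell^2+O(\ell)$. If $G$ is not in row \textup{(e)}, then $\log|G|\leq\frac12\ell^2+(\frac12+o(1))\ell$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The groups in row (e) satisfy the first bound, so it is enough to prove the second. By \cite{Li1}, either $|G|<n^9$, or the socle is $A_m$ acting on subsets or on partitions into equal parts, or the socle is classical and acts on an orbit of subspaces. The last case includes pairs of subspaces for linear groups, and quadratic forms for symplectic groups in characteristic $2$.

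By Lemma \ref{subsets}, only finitely many actions on subsets occur. For partitions $n\geq2^{m/4}$, so $\log|G|=O(\ell\log\ell)$. Consider then a classical group over $\F_q$ whose natural module has dimension $d$. If $d$ is bounded, then $\log|G|=O(\ell)$, so we may take $d$ large.

Linear groups on points or hyperplanes are excluded by Corollary \ref{three}. In the other linear cases and in the unitary cases, $n\geq q^{2d-4}$ and $|G|\leq q^{d^2+O(1)}$, so $\log|G|\leq\frac14\ell^2+O(\ell)$. In the symplectic and orthogonal cases, $n\geq q^{d-2}$ and $|G|\leq q^{d(d+1)/2+O(1)}$, so $\log|G|\leq\ell^2/(2\log q)+O(\ell)$. This suffices unless $q=2$.

For $q=2$, the orthogonal groups have $\ell\geq d-1-o(1)$ and $\log|G|\leq\frac12d(d-1)+1$. Outside row (e), the symplectic groups have $n\geq2^d-1$ and $\log|G|\leq\frac12d(d+1)$. Both give the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}(2)]
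Suppose that $n$ is large, $\log|G|\geq\frac12\ell^2+\ell$ and $\cH(G)\neq0$. If $G$ is not affine, then by Proposition \ref{reduction} it is as in (I), with $\cH(L,\Delta)\neq0$. Lemma \ref{size}, applied to $L$, gives
\[
\log|G|\leq r\log|L|+r\log r\leq\frac{\ell^2}{2r}+O(\ell\log\ell).
\]
So $r=1$, and the same lemma places $G$ in row (e).

Now let $G=\F_p^d\rtimes G_0$. Then $p^{d^2}>|G_0|\geq p^{d^2(\log p)/2}$, so $p\leq3$ and $d$ is large. The group $G_0$ is irreducible, and it does not contain $\SL_d(p)$, by Corollary \ref{three}. By Aschbacher's theorem (see \cite{KL}) and the bound of \cite{Li2}, either $|G_0|\leq p^{O(d\log d)}$ or $G_0$ lies in an irreducible geometric subgroup of $\GL_d(p)$. These subgroups have order at most $p^{d^2/3+O(d\log d)}$, except for $\GL_{d/2}(p)\wr S_2$, $\mathrm{\Gamma L}_{d/2}(p^2)$ and the similarity groups of symplectic and quadratic forms, which have order $p^{d^2/2+O(d)}$.

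It follows that $p=2$ and $|G_0|\geq2^{d^2/2}$. The wreath product and the orthogonal groups are smaller than this. The group $\mathrm{\Gamma L}_{d/2}(4)$ has order less than $2^{1+d^2/2}$, so if it contained $G_0$ it would equal $G_0$, contradicting Corollary \ref{three}. Hence $G_0\leq\Symp_d(2)$, with index less than $2^{d/2}$. Every proper subgroup of $\Symp_d(2)$ has index at least $2^{d-2}$, so $G_0=\Symp_d(2)$, as required.
\end{proof}

\end{document}
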